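\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Tor}{\mathcal{T}}
\newcommand{\Dt}{\tilde{D}}
\newcommand{\Dh}{\widehat{D}}
\newcommand{\DM}{D_M^{\Sigma N}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal Mean Curvature Bounds for\\ Dirac Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the best upper bound, in terms of the $L^2$-mean of the
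mean curvature, for the small Dirac eigenvalues of a closed submanifold
of hyperbolic space. It holds in every manifold with imaginary Killing
spinors and is approached by long tubes rather than by spheres. In
particular, the Dirac analogue of the inequality of El Soufi and Ilias
is false in every dimension $n\ge2$, which answers a question of Ginoux,
Habib and Raulot. For $n\ge3$ it becomes true after multiplication by
the optimal factor $1+\frac1{n(n-2)}$, in every manifold with twistor
spinors and, in space forms, for twice as many eigenvalues as in B\"ar's
estimate. We also show that no bound by an $L^p$-mean with $p<2$ exists.
\end{abstract}

\setcounter{section}{-1}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Special spinors of an ambient manifold provide test spinors on all of
its submanifolds, and hence upper bounds on their Dirac eigenvalues.
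The quality of such a bound depends on how much the length of the spinor
varies along the submanifold.

Let $M$ be a closed spin manifold of dimension $n\ge2$, isometrically
immersed with codimension $m\ge1$ in a connected Riemannian spin
manifold $Q$. Let $H$ be the mean curvature vector field. We denote by
$0\le\lambda_1\le\lambda_2\le\cdots$ the \emph{absolute values} of the
eigenvalues of $\DM$, the Dirac operator of $M$ twisted with the spinors
of the normal bundle. For an oriented hypersurface we always take the
induced spin structure, so that $\DM$ is the classical Dirac operator.
We write
$$
\av(f)=\frac1{\vol(M)}\int_Mf,\qquad \|H\|_p=\av(|H|^p)^{1/p}.
$$
For an integer $k$ put $k^*=\lceil k/2\rceil$ if $n$ and $m$ are both
odd, and $k^*=k$ otherwise. The basic result is
\begin{theorem}[B\"ar {\cite[Thms.~3.1 and 3.4]{Baer}}]\label{baer}
Suppose that $Q$ has $k\ge1$ linearly independent Killing spinors with
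Killing constant $\alpha$. Then
\begin{align*}
\lambda_{k^*}^2&\le n^2\alpha^2+\frac{n^2}4\|H\|_2^2
 &&\text{if }\alpha\in\R,\\
\lambda_{k^*}&\le n|\alpha|+\frac n2\|H\|_\infty
 &&\text{if }\alpha\in i\R .
\end{align*}
\end{theorem}

The first inequality is an equality for distance spheres in $\R^{n+1}$
and $S^{n+1}$. The second one, which applies to hyperbolic space
$\Hy^{n+1}$, is weaker because imaginary Killing spinors have
nonconstant length. Ginoux \cite{Gin03} improved it for hypersurfaces of
$\Hy^{n+1}$ to
\begin{equation}\label{ginsup}
\lambda_j^2\le\frac{n^2}4\left(\|H\|_\infty^2-1\right),
\qquad j\le2^{[n/2]+1},
\end{equation}
with equality for distance spheres. He also found an integral estimate.
In it, $K$ denotes the average of the sectional curvatures of $Q$ over
the planes tangent to the hypersurface.
\begin{theorem}[Ginoux {\cite[Thm.~1]{Gin02}}]\label{ginoux}
Let $M$ be a hypersurface and let $\psi$ be a twistor spinor on $Q$
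without zeros. Then
$$
\lambda_1^2\le\frac{n^2}4\av\left(|H|^2+K\right)
+\av\left(\big|\grad^M\log|\psi|\big|^2\right).
$$
\end{theorem}

Ginoux, Habib and Raulot \cite{GHR} derived these bounds on $\lambda_1$
from a comparison with a Schr\"odinger operator depending on $\psi$.
For the Laplacian no term like the last one is needed. El Soufi and
Ilias \cite{EI} showed that its first positive eigenvalue is at most
$n\av(|H|^2+K)$ whenever $Q$ is conformal to an open subset of a sphere.
One is thus led to ask whether all closed hypersurfaces of $\Hy^{n+1}$
satisfy
\begin{equation}\label{question}
\lambda_1^2\le\frac{n^2}4\left(\|H\|_2^2-1\right).
\end{equation}
This was raised in \cite{Gin03} and is stated as an open question in
\cite[Rem.~3.4]{GHR}.

We will see that (\ref{question}) is false, and we will find the optimal
inequality which takes its place. For $h\ge1$ define $\Lambda_n(h)\ge0$
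by
$$
\Lambda_n(h)^2=\frac1{16}\left(nh+\sqrt{n^2h^2-4(n-1)}\right)^2
-\frac{(n-1)^2}4 .
$$

\medskip\noindent
{\bf Corollary \ref{hyp} and Theorem \ref{sharp}.}
{\em Every closed oriented hypersurface immersed in $\Hy^{n+1}$ has at
least $2^{[n/2]}$ Dirac eigenvalues $\lambda$ with
$$
|\lambda|<\Lambda_n(\|H\|_2).
$$
For every $h>1$ and $2\le p<\infty$, the number $\Lambda_n(h)$ is the
supremum of $\lambda_1$ over all embedded spheres with $\|H\|_p\le h$.}
\medskip

The estimate holds in any codimension and in any manifold with imaginary
Killing spinors (Theorem \ref{main}). So the $L^2$-bound of Theorem
\ref{baer} extends in optimal form to all Killing constants. Since
$\Lambda_n(h)^2>\frac{n^2}4(h^2-1)$ for $h>1$, the $L^\infty$-norm in
(\ref{ginsup}) cannot be replaced by any $L^p$-mean with $p<\infty$.

If one prefers to keep the form of (\ref{question}), one has to enlarge
the constant.

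\medskip\noindent
{\bf Corollary \ref{spaceforms}.}
{\em Let $n\ge3$ and let $Q$ be the simply connected space form of
curvature $\kappa$. Then at least $2^{[n/2]+[m/2]+1}$ eigenvalues
$\lambda$ of $\DM$ satisfy}
$$
\lambda^2\le\left(1+\frac1{n(n-2)}\right)\frac{n^2}4
\left(\|H\|_2^2+\kappa\right).
$$

For $\kappa<0$ the factor is optimal, and for $n=2$ no factor will do.
For $\kappa\ge0$ the corollary covers twice as many eigenvalues as
Theorem \ref{baer}. For hypersurfaces which bound a domain,
\cite[Thm.~4.7]{Baer} gives such a bound with the factor~$2$. The
corollary comes from Theorem \ref{twistor}, which removes the last term
from Theorem \ref{ginoux} in every manifold with twistor spinors.

It remains to discuss exponents $p<2$. Raulot \cite{Raulot} proved
$\lambda_1\le\frac n2\|H\|_1$ for convex hypersurfaces of $\R^{n+1}$. In
the strictly convex case we extend this to the first $2^{[n/2]+1}$
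eigenvalues (Theorem \ref{convex}). For general immersions nothing of
this kind is true.

\medskip\noindent
{\bf Theorem \ref{exponent}.}
{\em Let $1\le p<2$. In every Riemannian spin manifold of dimension
$n+1\ge3$ the quotient $\lambda_1/(1+\|H\|_p)$ is unbounded on the set
of closed oriented immersed hypersurfaces.}
\medskip

Section 1 collects some tools. In Section 2 we study normalized twistor
spinors along $M$. The main estimate is proved in Section 3 and its
optimality in Section 4. Section 5 deals with the doubled number of
eigenvalues, and the last section with the case $p<2$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

We keep the assumptions on $M$ and $Q$ made in the introduction. The
manifold $Q$ need not be complete. A dot denotes Clifford multiplication
of $Q$, and $X_1,\ldots,X_n$ is a local orthonormal frame of $M$. On
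sections of $\Sigma Q|_M$ consider
\begin{equation}\label{dtilde}
\Dh=\sum_{j=1}^nX_j\cdot\nabla^{\Sigma Q}_{X_j},\qquad
\Dt=\Dh+\frac n2H\cdot{} .
\end{equation}
By \cite[Lemma 2.1]{Baer} the operator $\Dt$ is formally self-adjoint.
Its square consists of two copies of $(\DM)^2$ if $n$ and $m$ are odd,
and of one copy otherwise. Thus the $k$-th eigenvalue of $\Dt^2$ is
$\lambda_{k^*}^2$.

Our test spinors will not form a vector space. We therefore use the
familiar topological version of the min-max principle.

\begin{lemma}\label{borsuk}
Let $E$ be a complex vector space of dimension $k\ge1$. Let $\Phi$ be an
odd map from $E\setminus\{0\}$ to the $H^1$-sections of $\Sigma Q|_M$,
continuous for the $L^2$-norm. Then there is $\psi\in E\setminus\{0\}$
with
$$
\lambda_{k^*}\|\Phi(\psi)\|_{L^2(M)}\le\|\Dt\Phi(\psi)\|_{L^2(M)}.
$$
\end{lemma}

\begin{proof}
The scalar products with the first $k-1$ eigenspinors of $\Dt^2$ define
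an odd continuous map $S^{2k-1}\to\C^{k-1}$. By the Borsuk--Ulam theorem
it has a zero.
\end{proof}

We also recall separation of variables on a warped product $B\times F$
with metric $g_B+\rho^2g_F$ and a product spin structure. Here $F$ is
closed, and $B$ will be an interval or a closed surface. After
multiplying spinors by $\rho^{\dim F/2}$ and expanding them in
eigenspinors of $F$, the Dirac operator becomes a direct sum of
operators
\begin{equation}\label{warped}
D_B+\frac{\beta}{\rho}\,\omega .
\end{equation}
In this formula $\beta^2$ is an eigenvalue of $D_F^2$, and $\omega$ is a
parallel self-adjoint involution which anticommutes with Clifford
multiplication on $B$. On an interval, $D_B=J\frac d{dt}$ acts on
$\C^2$-valued functions, with $J^*=-J$ and $J^2=-1$.

The following consequence goes back to Kraus \cite{Kraus}.

\begin{lemma}\label{kraus}
Let $S^n$, $n\ge2$, carry a smooth metric which has the form
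$dt^2+\rho(t)^2g_{S^{n-1}}$ away from the two poles. Then
$\lambda_1\ge\frac{n-1}{2\max\rho}$.
\end{lemma}

\begin{proof}
An eigenspinor yields a solution $v\ne0$ of
$Jv'+\frac\beta\rho\omega v=\lambda v$ with $v=O(\rho^{(n-1)/2})$ at
both ends. We have $|\beta|\ge\frac{n-1}2$. This includes $n=2$, where
the circles carry the bounding spin structure. Since $\omega J$ is
self-adjoint, the real part of the scalar product with $\omega v$ reads
$$
\tfrac12\langle\omega Jv,v\rangle'+\frac\beta\rho|v|^2
=\lambda\langle v,\omega v\rangle .
$$
Integration gives $|\beta|\int\rho^{-1}|v|^2\le|\lambda|\int|v|^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Twistor Spinors along a Submanifold}

A spinor $\psi$ on $Q$ is a \emph{twistor spinor} if there is a spinor
$\chi$ with $\nabla^{\Sigma Q}_X\psi=X\cdot\chi$ for all $X$. It then
satisfies \cite[Ch.~1]{BFGK}
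\begin{equation}\label{prolong}
\nabla^{\Sigma Q}_X\chi=\tfrac12P(X)\cdot\psi,\qquad
P=\frac1{n+m-2}\Big(\mathrm{Ric}^Q-\frac{\mathrm{scal}^Q}{2(n+m-1)}\,
\mathrm{Id}\Big).
\end{equation}
In particular, $\psi$ and $\chi$ have no common zero unless
$\psi\equiv0$. In arbitrary codimension we define the function $K$ on
$M$ by
$$
K=\frac2n\sum_{j=1}^n\langle P(X_j),X_j\rangle .
$$
If $m=1$, or if $Q$ is conformally flat, this is the average sectional
curvature used in the introduction. A Killing spinor is a twistor spinor
with $\chi=\alpha\psi$. If it is nontrivial, it has no zeros, and
(\ref{prolong}) shows $K=4\alpha^2$.

Where $\psi\ne0$ we decompose
$$
\grad^Q\log|\psi|^2=T+Z
$$
into its parts $T$ tangential and $Z$ normal to $M$, and we put
$q=|\chi|^2/|\psi|^2$.

\begin{lemma}\label{pointwise}
At all points of $M$ where $\psi\ne0$ we have
\begin{align}
|T|^2+|Z|^2&\le4q,\label{gradient}\\
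\dv T&=2nq-\frac n2K+n\langle H,Z\rangle-|T|^2,\label{divergence}\\
\Big|\Dt\frac{\psi}{|\psi|}\Big|^2
&=\frac{n^2}4\left(|H|^2+K\right)+\frac14|T|^2+\frac n2\dv T.
\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Let $V=|\psi|^2$. For $X\in TQ$,
\begin{equation}\label{dV}
dV(X)=2\re\langle X\cdot\chi,\psi\rangle
=-2\re\langle\chi,X\cdot\psi\rangle ,
\end{equation}
which implies (\ref{gradient}). Differentiating again and using
(\ref{prolong}) we find
$$
\mathrm{Hess}^QV(X,X)=2|X|^2|\chi|^2-\langle P(X),X\rangle V .
$$
The trace over $TM$ gives
$$
\dv\grad^MV=\Big(2nq-\frac n2K+n\langle H,Z\rangle\Big)V,
$$
and (\ref{divergence}) follows because $T=V^{-1}\grad^MV$.

Put $W=\frac n2H-\frac12T$. From $\Dh\psi=-n\chi$ we get
$\Dt(\psi/|\psi|)=(-n\chi+W\cdot\psi)/|\psi|$. By (\ref{dV}) the squared
length of this spinor is
$$
n^2q+|W|^2+n\langle W,T+Z\rangle
=n^2q+\frac{n^2}4|H|^2+\frac14|T|^2
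+\frac{n^2}2\langle H,Z\rangle-\frac n2|T|^2 .
$$
Comparison with (\ref{divergence}) yields (\ref{energy}).
\end{proof}

The test spinor $\psi/|\psi|$ is the one behind Theorem \ref{ginoux}.
The next lemma extends that theorem to higher codimension, to higher
eigenvalues and to spinors with zeros.

\begin{lemma}\label{test}
Let $E$ be a space of twistor spinors on $Q$ of dimension $k\ge1$. If
$n=2$, assume that its nonzero elements have no zeros on $M$. Then
$\av(\dv T)=0$ for all $\psi\in E\setminus\{0\}$, and for at least one
such $\psi$
\begin{equation}\label{start}
\lambda_{k^*}^2\le\frac{n^2}4\av\left(|H|^2+K\right)
+\frac14\av\left(|T|^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi(\psi)=\psi/|\psi|$ on $M$. Near a zero $x_0$ we have
$\psi=x\cdot\chi(x_0)+O(|x|^2)$ in normal coordinates, with
$\chi(x_0)\ne0$. So there are only finitely many zeros on $M$. If $d$ is
the distance from them, then $T$ and $\nabla\Phi(\psi)$ are $O(d^{-1})$
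and $\dv T$ is $O(d^{-2})$. Zeros occur only if $n\ge3$. Hence
$\Phi(\psi)$ lies in $H^1$, and the flux of $T$ through the spheres
$d=\eps$ is $O(\eps^{n-2})$ and tends to $0$. This shows
$\av(\dv T)=0$. The map $\Phi$ is odd, and it is $L^2$-continuous by
dominated convergence. Now combine Lemma \ref{borsuk} with
(\ref{energy}).
\end{proof}

For real Killing spinors $T=0$, and (\ref{start}) is the first
inequality of Theorem \ref{baer}. In the other cases we will control $T$
by means of (\ref{gradient}) and (\ref{divergence}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Estimate for Imaginary Killing Spinors}

The function $\tau\mapsto(n-1)/\tau+\tau$ decreases strictly from
$\infty$ to $n$ on $(0,1]$. So for each $h\ge1$ there is a unique
$r\in(0,\infty]$ with
\begin{equation}\label{radius}
nh=(n-1)\coth r+\tanh r .
\end{equation}
For $h>1$ this is the radius of the tube of mean curvature $h$ about a
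geodesic in $\Hy^{n+1}$. The two summands in (\ref{radius}) have product
$n-1$, whence $2(n-1)\coth r=nh+\sqrt{n^2h^2-4(n-1)}$. Therefore
\begin{equation}\label{Lambda}
\Lambda_n(h)^2=\frac{(n-1)^2}{4\sinh^2r}
=\frac{n^2}4(h^2-1)+\frac1{4\cosh^2r},
\end{equation}
where the second equality is obtained by squaring (\ref{radius}).

\begin{theorem}\label{main}
Let $Q$ be a connected Riemannian spin manifold with $k\ge1$ linearly
independent Killing spinors for the constant
$\alpha\in i\R\setminus\{0\}$. Let $M$ be a closed spin manifold of
dimension $n\ge2$, isometrically immersed in $Q$. Put
$h=\|H\|_2/(2|\alpha|)$.

Then $h\ge1$, and the first $k^*$ eigenvalues of $\DM$ satisfy
$$
\lambda_j\le2|\alpha|\,\Lambda_n(h).
$$
The inequality is strict if $h>1$.
\end{theorem}

\noindent{\bf Example.}
On $\Hy^{n+m}$ we have $k=2^{[(n+m)/2]}$ for $\alpha=i/2$, and so
$k^*=2^{[n/2]+[m/2]}$. Moreover $\|H\|_2>1$ for every closed
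submanifold, for instance by the inequality of El Soufi and Ilias quoted
in the introduction.

\begin{corollary}\label{hyp}
Let $M$ be a closed spin manifold of dimension $n\ge2$, isometrically
immersed in $\Hy^{n+m}$. Then at least $2^{[n/2]+[m/2]}$ eigenvalues
$\lambda$ of $\DM$ satisfy $|\lambda|<\Lambda_n(\|H\|_2)$. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{main}]
After rescaling the metric we may assume $|\alpha|=\frac12$. Then
$q=\frac14$ and $K=-1$. Choose a Killing spinor $\psi$ for which
(\ref{start}) holds. Formulas (\ref{gradient}) and (\ref{divergence})
become
\begin{equation}\label{imag}
|T|^2+|Z|^2\le1,\qquad \dv T=n+n\langle H,Z\rangle-|T|^2 .
\end{equation}
Define $\tau\ge0$ by $\tau^2=1-\av(|T|^2)$. Since $T$ vanishes at the
extrema of $|\psi|$ on $M$, we have $0<\tau\le1$. We average the second
formula in (\ref{imag}) and apply the Cauchy--Schwarz inequality:
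\begin{equation}\label{cs}
n-1+\tau^2=-n\av\langle H,Z\rangle
\le nh\,\av(|Z|^2)^{1/2}\le nh\tau .
\end{equation}
Thus $nh\ge(n-1)/\tau+\tau$. It follows that $h\ge1$ and that
$\tau\ge\tanh r$, with $r$ as in (\ref{radius}). In other words,
$$
\av(|T|^2)\le\frac1{\cosh^2r}.
$$
Now (\ref{start}) and (\ref{Lambda}) give
$\lambda_{k^*}\le\Lambda_n(h)$.

Suppose that equality holds. Then $\tau=\tanh r$, so both inequalities
in (\ref{cs}) are equalities. This means $|Z|^2=1-|T|^2$ and
$H=-(h/\tau)Z$ everywhere. At a minimum of $|\psi|$ on $M$ we have $T=0$
and $0\le\dv T=n-nh/\tau$. Hence $h\le\tau\le1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hypersurfaces of Hyperbolic Space}

We now show that the function $\Lambda_n$ cannot be lowered at any
$h>1$, even if one only asks for one eigenvalue and allows a stronger
integral norm.

\begin{theorem}\label{sharp}
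Let $n\ge2$, $h>1$ and $2\le p<\infty$. Then
$$
\sup\{\lambda_1(M)\ |\ \|H\|_p\le h\}=\Lambda_n(h),
$$
whether $M$ ranges over all closed oriented immersed hypersurfaces of
$\Hy^{n+1}$ or only over embedded spheres. The supremum is not attained.
\end{theorem}

In view of (\ref{Lambda}) this settles the question from the
introduction.

\begin{corollary}
For every $n\ge2$ there are embedded spheres in $\Hy^{n+1}$ which
violate {\rm(\ref{question})}. \qed
\end{corollary}

\begin{proof}[Proof of Theorem \ref{sharp}]
The function $\Lambda_n$ is increasing and $\|H\|_2\le\|H\|_p$. So
Corollary \ref{hyp} gives $\lambda_1<\Lambda_n(h)$.

For the converse we use Fermi coordinates about a geodesic, in which the
hyperbolic metric is
$$
\cosh^2y\;ds^2+dy^2+\sinh^2y\;g_{S^{n-1}} .
$$
Let $1<h'<h$, and let $r$ correspond to $h'$ under (\ref{radius}). The
tube $y=r$ has the principal curvatures $\coth r$, with multiplicity
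$n-1$, and $\tanh r$. Its mean curvature is therefore $h'$.

We close up the piece $|s|\le L$ of the tube by two smooth rotationally
symmetric caps contained in $\{y\le r\}$, obtaining an embedded sphere
$M_L$. Since translations in $s$ are isometries, the same caps can be
used for all $L$. Hence $\|H\|_p\to h'$ as $L\to\infty$. The metric of
$M_L$ is of the form considered in Lemma \ref{kraus}, with
$\rho=\sinh y\le\sinh r$. Consequently, for all $L$,
$$
\lambda_1(M_L)\ge\frac{n-1}{2\sinh r}=\Lambda_n(h').
$$
For large $L$ we have $\|H\|_p\le h$, and it remains to let $h'$ tend
to $h$.
\end{proof}

\noindent{\bf Remark.}
Composing with a totally geodesic embedding
$\Hy^{n+1}\subset\Hy^{n+m}$ does not change $\lambda_1$ or $|H|$. So
$\Lambda_n$ is optimal in every codimension. Long cylinders were used
before by Ammann and Jammes \cite{AJ} to show that
$\lambda_1\vol^{1/n}$ is unbounded in a conformal class.

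%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Higher Eigenvalues}

If $n\ge3$, then $T$ can be controlled for every twistor spinor.

\begin{theorem}\label{twistor}
Let $Q$ be a connected Riemannian spin manifold with $k\ge1$ linearly
independent twistor spinors. Let $M$ be a closed spin manifold of
dimension $n\ge3$, isometrically immersed in $Q$.

Then the first $k^*$ eigenvalues of $\DM$ satisfy
$$
\lambda_j^2\le\left(1+\frac1{n(n-2)}\right)\frac{n^2}4
\av\left(|H|^2+K\right).
$$
For $Q=\Hy^{n+1}$ and $j=1$ the constant cannot be lowered, and for
$n=2$ the inequality fails with every constant.
\end{theorem}

\noindent{\bf Example.}
The twistor equation is conformally invariant and has
$2^{[(n+m)/2]+1}$ independent solutions on $S^{n+m}$ \cite{BFGK}. So the
theorem applies with $k^*=2^{[n/2]+[m/2]+1}$ to all conformal metrics on
domains in the sphere, as in the theorem of El Soufi and Ilias.

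\begin{corollary}\label{spaceforms}
Let $n\ge3$ and let $Q$ be the simply connected space form of curvature
$\kappa$. Then at least $2^{[n/2]+[m/2]+1}$ eigenvalues $\lambda$ of
$\DM$ satisfy
$$
\lambda^2\le\left(1+\frac1{n(n-2)}\right)\frac{n^2}4
\left(\|H\|_2^2+\kappa\right).
$$
\end{corollary}

The number of eigenvalues is optimal as well. On the unit sphere in
$\R^{n+1}$ the next eigenvalue is $\frac n2+1$, which exceeds the bound.

\begin{proof}[Proof of Theorem \ref{twistor}]
Choose $\psi$ as in Lemma \ref{test}. By (\ref{gradient}) and
(\ref{divergence}),
$$
\dv T\ge\frac{n-2}2|T|^2+\frac n2|Z+H|^2-\frac n2\left(|H|^2+K\right).
$$
This is a counterpart of the formula for the conformal change of
$|H|^2+K$ used in \cite{EI}. Averaging gives
$\av(|T|^2)\le\frac n{n-2}\av(|H|^2+K)$, and (\ref{start}) yields the
estimate.

By (\ref{Lambda}),
$$
\frac{\Lambda_n(h)^2}{\frac{n^2}4(h^2-1)}
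=\frac{(n-1)^2}{(n-1)^2-\tanh^2r}.
$$
As $h\searrow1$, that is $r\to\infty$, this tends to $1+\frac1{n(n-2)}$
if $n\ge3$ and to $\infty$ if $n=2$. The last assertions now follow from
Theorem \ref{sharp}.
\end{proof}

\noindent{\bf Question.}
Is the factor $1+\frac1{n(n-2)}$ in Corollary \ref{spaceforms} needed
when $\kappa\ge0$?
\medskip

We do not know the answer in general. For strictly convex hypersurfaces
of Euclidean space it is not needed, and more is true.

\begin{theorem}\label{convex}
Let $M\subset\R^{n+1}$, $n\ge2$, be a closed connected hypersurface with
positive principal curvatures. Then
$$
\lambda_j\le\frac n2\|H\|_1\qquad\text{for }j\le2^{[n/2]+1},
$$
and all these inequalities are strict unless $M$ is a round sphere.
\end{theorem}

The case $j=1$ is due to Raulot \cite{Raulot}, who applied a positive
mass theorem of Herzlich \cite{Herzlich} to the metrics of Shi and Tam.
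We follow his idea, but replace the positive mass theorem by a linear
boundary value problem which allows us to count eigenvalues. The outer
boundary is treated as by Hijazi and Montiel \cite{HM}.

\begin{proof}
For round spheres equality holds, so assume that $M$ is not round. Then
its mean curvature is not constant. Let $(M_t,g_t)$, $t\ge0$, be the
outer parallel hypersurfaces, and let $V>0$ be $\frac n2$ times their
mean curvature. Put $c=\frac n2\|H\|_1$.

We use the following results of Shi and Tam
\cite[Thm.~2.1, Lemma 4.2 and its proof]{ST}. Every smooth positive
function on $M_0$ extends to a positive function $u$ on the exterior
such that $u^2dt^2+g_t$ has zero scalar curvature and
$u=1+m_0|x|^{1-n}+O(|x|^{-n})$ for some constant $m_0$. The function
$f(t)=\int_{M_t}V(1-u^{-1})$ tends to a positive multiple of $m_0$, and
$$
f'(t)=-\frac n4\int_{M_t}\mathrm{scal}^{M_t}\,u^{-1}(1-u)^2 .
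$$
We take the initial value $u=V/c$. Then $f(0)=0$, $f'(0)<0$ and
$f'\le0$. Thus $m_0<0$, and we can fix $R$ with $u<1$ on $M_R$.

Let $\Omega=M\times[0,R]$ carry the metric $u^2dt^2+g_t$, and let $\nu$
be the unit normal in the direction of increasing $t$. The operators
$A=\nu\cdot\Dt$ on $M_0$ and $M_R$ are intrinsic and self-adjoint. They
anticommute with $\nu$, satisfy $A^2=\Dt^2$, and are invertible because
$\mathrm{scal}^{M_t}>0$. In the new metric $V$ is replaced by $V/u$. So
the spinorial Reilly formula \cite{HMZ} for a harmonic spinor $\phi$ on
$\Omega$ reads
\begin{equation}\label{reilly}
0\le\int_\Omega|\nabla\phi|^2
=\int_{M_R}\langle(A-V/u)\phi,\phi\rangle
-\int_{M_0}\langle(A-c)\phi,\phi\rangle .
\end{equation}

Put $\Pi_\pm=\frac12(1\pm i\nu\cdot)$. Consider the boundary conditions
which require $\phi|_{M_0}$ to lie in the positive spectral subspace of
$A$ and $\Pi_\pm\phi$ to vanish on $M_R$. The two problems obtained for
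the two signs are elliptic and adjoint to each other \cite{BB}. Both
have trivial kernel. Indeed, for $\phi$ in the kernel Green's formula
gives
$$
\int_{M_R}\langle\nu\cdot\phi,\phi\rangle
=\int_{M_0}\langle\nu\cdot\phi,\phi\rangle=0 .
$$
The left hand side is $\pm i\int_{M_R}|\phi|^2$, so $\phi=0$ by unique
continuation. Hence both problems are uniquely solvable.

Let $\psi\ne0$ be a parallel spinor of $\R^{n+1}$, restricted to $M_R$.
By (\ref{dtilde}) it satisfies $A\psi=V\psi$. Since $A$ interchanges the
images of $\Pi_+$ and $\Pi_-$, we have $\Pi_+\psi\not\equiv0$. Let
$\phi$ be the harmonic spinor with $\Pi_+\phi=\Pi_+\psi$ on $M_R$ whose
restriction to $M_0$ lies in the positive spectral subspace. As
$\phi-\psi$ lies in the image of $\Pi_-$,
$$
\int_{M_R}\langle(A-V)\phi,\phi\rangle
=\int_{M_R}\langle(A-V)(\phi-\psi),\phi-\psi\rangle
=-\int_{M_R}V|\phi-\psi|^2\le0 .
$$
On $M_R$ we have $V/u>V$ and $\phi\not\equiv0$. So (\ref{reilly})
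implies $\int_{M_0}\langle(A-c)\phi,\phi\rangle<0$.

Since $\phi$ depends linearly on $\psi$, the operator $A$ on $M_0$ has
at least $k=2^{[(n+1)/2]}$ eigenvalues in $(0,c)$. Its spectrum is
symmetric, so $\Dt^2$ has $2k$ eigenvalues below $c^2$. Finally,
$(2k)^*=2^{[n/2]+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Smaller Exponents}

In this section we show that the exponent $2$ in Theorems \ref{baer},
\ref{main} and \ref{twistor} is the smallest possible one.

\begin{theorem}\label{exponent}
Let $1\le p<2$. In every Riemannian spin manifold of dimension $n+1\ge3$
the quotient $\lambda_1/(1+\|H\|_p)$ is unbounded on the set of closed
oriented immersed hypersurfaces.
\end{theorem}

The main work concerns surfaces in $\R^3=\C\times\R$. The idea is that a
tiny handle with trivial spin structure contributes little to
$\int|H|^p$, while the residue theorem forces almost harmonic spinors to
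be small near it. Below, $\delta>0$ is a small parameter. The constants
in $\lesssim$ and $\asymp$ depend only on the fixed model pieces.

\medskip\noindent{\bf The handle.}
There is an immersed torus $\Tor$ in $\R^3$ whose induced spin structure
is the trivial one, that is, the one with parallel spinors for a flat
metric; see \cite{Pinkall} and \cite[Sec.~4]{Baer}. After a regular
homotopy the torus is planar near some point which lies on no other
sheet. We invert at this point and apply a similarity. Neither step
changes the spin structure. Write $\Tor$ conformally as a quotient of
$\C$ by a lattice, with coordinate $\zeta$ and with the chosen point at
$0$. Let $|\zeta|$ denote the flat distance from $0$.

We have obtained a conformal immersion $\iota:\Tor\setminus\{0\}\to\R^3$
which maps the complement of a compact set, the \emph{core}, bijectively
onto $\{(z,0)\ |\ |z|>1\}$. It stretches lengths by a factor
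$\asymp|\zeta|^{-2}$, and $|z|\asymp|\zeta|^{-1}$ outside the core. Let
$a$ be the point outside the core with $\iota(a)=(3,0)$.

\medskip\noindent{\bf The surface.}
Fix a convex arc in $[0,1]\times[-1,1]$, symmetric about the first axis,
which joins the half-lines $(-\infty,0]\times\{\pm1\}$ to a smooth
curve. Put $\ell=\delta^{-2}$. Join the two discs
$\{|z|\le\ell\}\times\{\pm\delta^2\}$ by the surface of revolution whose
profile is this arc scaled by $\delta^2$. This gives a smooth convex
surface $M'$. For each $z_j\in3\Z+3i\Z$ with $|z_j|\le\ell-1$ we modify
$M'$ in two ways.
\begin{itemize}
\item In the upper face we replace the disc $|z-z_j|\le\delta$ by a
translate of the image of the core under $\delta\iota$. In the lower
face we insert the mirror image.
\item From both faces we remove the disc $|z-z_j-3\delta|<2\delta^2$. We
join the two circles by the neck of revolution whose profile is the
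scaled arc, now pointing towards the axis.
\end{itemize}
The result is a closed oriented immersed surface $M$. It is the double
of its upper part $M_+$, and the reflection in $\C\times\{0\}$ induces
an isometric involution $\sigma$ of $M$. The fixed point set
$\Gamma=\partial M_+$ consists of the outer equator and the waists of
the necks. Along all of $\Gamma$ the inner conormal of $M_+$ is the
vertical vector $e_3$.

The area of $M$ and the number of points $z_j$ are $\asymp\ell^2$. The
contributions to $\int|H|^p$ of a core, of a neck and of the outer rim
are $\lesssim\delta^{2-p}$, $\lesssim\delta^{4-2p}$ and
$\lesssim\ell\delta^{2-2p}=\ell^2\delta^{4-2p}$ respectively. Hence
\begin{equation}\label{small}
\|H\|_p\lesssim\delta^{2/p-1}.
\end{equation}

By a \emph{cell} $Y$ we mean the part of $M_+$ or of $\sigma(M_+)$ which
has replaced a disc $|z-z_j|\le1$. It contains one core and one half of
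a neck, bounded by a waist $\gamma$. For $4\delta\le r\le\frac14$ let
$Y_r\subset Y$ be the part which has replaced $|z-z_j|\le2r$. We write
$D$ for the Dirac operator and $\|\cdot\|_U$ for the unnormalized
$L^2$-norm over a subset $U$.

\begin{lemma}\label{cell}
There are $r_0,C>0$, and for each $\eps>0$ a constant $C_\eps$, such
that for $4\delta\le r\le r_0$ all smooth spinors $\phi$ on a cell
satisfy
$$
\|\phi\|_{Y_r}\le C_\eps\delta^{-\eps}e+Cr^2\|\phi\|_Y,
\qquad\text{where }\ e^2=\|D\phi\|_Y^2+\int_\gamma|\phi|^2 .
$$
\end{lemma}

\begin{proof}
The half neck is a fixed surface of revolution scaled by $\delta^2$. So
it is conformal to a planar annulus
$c\delta^2\le|z-z_j-3\delta|\le2\delta^2$, by a map which is the
identity on the outer circle and stretches lengths by a factor
$\asymp1$. Thus $Y$, with its spin structure, is conformally identified
with $\Tor$ minus two discs about $0$ and $a$. In fixed conformal charts
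these discs are round, with radii $\asymp\delta$. The second one is
bounded by $\gamma$. The metric of $Y$ is $w^2|d\zeta|^2$ with
$w\asymp\delta|\zeta|^{-2}$.

It suffices to treat a half-spinor $\phi$. We write it as
$(\delta w)^{-1/2}F$ times a parallel unit half-spinor of the flat
torus. By conformal covariance
$|D\phi|=2\delta^{-1/2}w^{-3/2}|\db F|$, after conjugating $F$ for one
of the two chiralities. With flat measures on the right hand sides,
\begin{equation}\label{norms}
\|\phi\|_U^2\asymp\int_U\frac{|F|^2}{|\zeta|^2},\qquad
e^2\asymp\frac1{\delta^2}\int_Y|\zeta|^2|\db F|^2
+\frac1\delta\int_\gamma|F|^2 .
\end{equation}

Choose a cut-off function $\theta$ which vanishes near the removed disc
about $0$, equals $1$ for $|\zeta|\ge C_0\delta$, and has gradient
$\lesssim\delta^{-1}$. Extend $G=\theta F$ by zero to $\Tor$. As a
distribution,
$$
\db G=g+s+b,\qquad g=\theta\,\db F,\qquad b=F\,\db\theta,
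$$
where $s$ is a measure on $\gamma$ with $|s|=\frac12|F||d\zeta|$. Put
$L=\log(1/\delta)$. Since $|\zeta|\gtrsim\delta$ on $Y$, (\ref{norms})
and the Cauchy--Schwarz inequality give
$$
\|g\|_{L^2}\lesssim e,\qquad \|g\|_{L^1}\lesssim\delta\sqrt L\,e,\qquad
|s|(\gamma)\lesssim\delta e,\qquad
\|b\|_{L^1}\lesssim\delta\|\phi\|_Y .
$$
The integral of $\db G$ over the torus vanishes. Therefore
\begin{equation}\label{residue}
\Big|\int b\,\Big|\lesssim\delta\sqrt L\,e .
\end{equation}

Let $E$ be the Green kernel of $\db$ on $\Tor$. It satisfies
$|E|\lesssim|\zeta|^{-1}$ and $|\nabla E|\lesssim|\zeta|^{-2}$, and
$G-E*\db G$ is constant. As $G$ vanishes near $a$,
$$
G(x)=(E*\db G)(x)-(E*\db G)(a).
$$
The supports of $g$ and $s$ have distance $\gtrsim\delta$ from $a$. So
$|E*g|(a)\lesssim\sqrt L\,e$ and $|E*s|(a)\lesssim e$.

For $x\in Y_r\cup\{a\}$ we have $|x|\gtrsim\delta/r$. If $r_0$ is small,
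this implies $|x|\ge2C_0\delta$. On the support of $b$ we then have
$|E(x-\zeta)-E(x)|\lesssim\delta|x|^{-2}$, and (\ref{residue}) yields
$$
|E*b|(x)\lesssim\sqrt L\,e+\delta^2|x|^{-2}\|\phi\|_Y .
$$
Altogether we find on $Y_r$
\begin{equation}\label{four}
|F|\lesssim|E*g|+|E*s|+\sqrt L\,e+\delta^2|x|^{-2}\|\phi\|_Y .
\end{equation}

We estimate the four terms in $L^2(Y_r)$ with the weight $|x|^{-2}$. By
Young's inequality $\|E*g\|_{L^t}\le C_te$ for all $2<t<\infty$. By
H\"older's inequality the weighted norm of the first term is thus at
most $C_t'\delta^{-2/t}e$. The second term is $\lesssim e$ for
$|x-a|\ge|a|/2$. On the remaining set the weight is bounded, and we use
$$
|E*s|^2(x)\lesssim\int_\gamma\frac{|d\zeta|}{|x-\zeta|^{1/2}}
\int_\gamma\frac{|F|^2\,|d\zeta|}{|x-\zeta|^{3/2}} .
$$
Here the first factor is uniformly bounded, and the integral of the
second one over $x\in\Tor$ is $\lesssim e^2$. So the second and third
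terms in (\ref{four}) have weighted norm $\lesssim Le$. The last one has
weighted norm $\lesssim r^2\|\phi\|_Y$, because
$\int_{Y_r}\delta^4|x|^{-6}\lesssim r^4$. Choosing $t\ge2/\eps$
completes the proof.
\end{proof}

\begin{lemma}\label{global}
For each $\eps>0$ there is $C_\eps$ such that for all small $\delta$ and
all smooth spinors $\phi$ on $M$
$$
\|\phi\|_M^2\le C_\eps\delta^{-2\eps}
\Big(\|D\phi\|_M^2+\int_\Gamma|\phi|^2\Big).
$$
\end{lemma}

\begin{proof}
Let $U$ be the union of the sets $Y_r$ over all cells. Choose
$\eta:M\to[0,1]$ with $|\nabla\eta|\le2/r$ which equals $1$ outside $U$
and vanishes on the parts replacing the discs $|z-z_j|\le r$. Then
$\eta\phi$ can be viewed as a spinor on $M'$. Since $M'$ has nonnegative
curvature, the Lichnerowicz formula gives
$\|\nabla(\eta\phi)\|_{M'}\le\|D(\eta\phi)\|_{M'}$.

Each half of $M'$ is uniformly bi-Lipschitz to the disc
$|z|\le\ell+\delta^2$, by a map which is the identity on the flat face.
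This disc is covered, with bounded overlap, by its intersections with
the discs $|z-z_j|\le10$. Each intersection is convex and contains the
unit disc about $z_j$. For functions $f$ on such a set which vanish for
$|z-z_j|\le r$ we have the Poincar\'e inequality
$\int f^2\lesssim\log(1/r)\int|\nabla f|^2$. We apply it to
$f=|\eta\phi|$ and use Kato's inequality to obtain
$$
\|\phi\|_M\le\|\eta\phi\|_{M'}+\|\phi\|_U
\lesssim\sqrt{\log(1/r)}\,\Big(\|D\phi\|_M+\frac1r\|\phi\|_U\Big).
$$
The cells have disjoint interiors, so Lemma \ref{cell} gives
$$
\|\phi\|_U\lesssim C_\eps\delta^{-\eps}
\Big(\|D\phi\|_M^2+\int_\Gamma|\phi|^2\Big)^{1/2}+r^2\|\phi\|_M .
$$
Now fix $r$, independently of $\delta$, so small that the resulting
multiple of $r\sqrt{\log(1/r)}\,\|\phi\|_M$ can be absorbed on the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exponent}]
We regard spinors on the surface $M$ as $\C^2$-valued functions, so that
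$D$ is the operator $\Dt$ of (\ref{dtilde}). Define
$S\phi=ie_3\cdot(\phi\circ\sigma)$. If $X'$ is the mirror image of
$X\in\R^3$, then $e_3\cdot X'=-X\cdot e_3$. Hence the involution $S$
anticommutes with $D$ and commutes with $D^2$. So there is $\phi$ with
$$
D^2\phi=\lambda_1^2\phi,\qquad S\phi=\pm\phi,\qquad\|\phi\|_M=1 .
$$
On $\Gamma$ we have $ie_3\cdot\phi=\pm\phi$. Green's formula on $M_+$
therefore shows
$$
\int_\Gamma|\phi|^2
=\Big|\int_\Gamma\langle e_3\cdot\phi,\phi\rangle\Big|
=\Big|\int_{M_+}\big(\langle D\phi,\phi\rangle
-\langle\phi,D\phi\rangle\big)\Big|\le2\lambda_1 .
$$
Lemma \ref{global} now gives
$1\le C_\eps\delta^{-2\eps}(\lambda_1^2+2\lambda_1)$, and thus
$\lambda_1\ge c_\eps\delta^{2\eps}$ with $c_\eps>0$. Choose
$2\eps<2/p-1$. By (\ref{small}), $\lambda_1/\|H\|_p\to\infty$ as
$\delta\to0$.

For $n\ge3$ fix one of these surfaces $M$, put $\rho=R+x_1$ with $R$
large, and immerse $M\times S^{n-2}$ in $\R^{n+1}$ by
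$(x,\vartheta)\mapsto(\rho\vartheta,x_2,x_3)$. The induced metric is a
warped product, and the induced spin structure restricts to the given
one on $M$. Since $|\grad\rho|\le1$, the operators (\ref{warped})
satisfy
$$
\Big(D+\frac\beta\rho\,\omega\Big)^2
\ge D^2+\frac{\beta^2-|\beta|}{\rho^2}
\ge\lambda_1(M)^2-\frac1{4\min\rho^2}.
$$
As $R\to\infty$, the $L^p$-mean of the mean curvature tends to $\frac2n$
times that of $M$. So $\lambda_1/\|H\|_p$ is unbounded on hypersurfaces
of $\R^{n+1}$ for every $n\ge2$.

Finally, scale a fixed hypersurface of $\R^{n+1}$ by a factor $t$ and
map it into $Q$ by normal coordinates. As $t\to0$, the quantities
$t\lambda_1$ and $t\|H\|_p$ converge to the Euclidean values of
$\lambda_1$ and $\|H\|_p$ of the original hypersurface. Hence
$\lambda_1/(1+\|H\|_p)$ converges to their quotient, which can be
arbitrarily large.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
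\end{document}
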